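\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The dimension of sets with logarithmic algebra norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $A$ is a finite subset of an abelian group and that the Fourier transform of $1_A$ has $L^1$-norm at most $M$. We show that every dissociated subset of $A$ has size
\begin{equation*}
O(M^2+M\log |A|),
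\end{equation*}
where Chang's theorem gives $O(M^2\log |A|)$. Both terms are necessary. As an application we prove the conjecture of Bloom and Green that a set of $N$ integers whose exponential sum has $L^1$-norm at most $K\log N$ has dimension $O_K(\log^2N)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f$ is a finitely supported complex function on a discrete abelian group $G$. Its \emph{algebra norm} $\|f\|_{A(G)}$ is the $L^1$-norm of its Fourier transform. Our subject is the number of generators needed for a set whose indicator function has small algebra norm.

Elements $d_1,\dots,d_n \in G$ are \emph{dissociated} if the only $\sigma \in \{-1,0,1\}^n$ with $\sigma_1d_1+\dots+\sigma_nd_n=0$ is $\sigma=0$. The \emph{dimension} $\dim A$ of a finite set $A$ is the size of its largest dissociated subset. If $\mathcal{L}$ is such a subset then $A \subset \Span(\mathcal{L})$, the set of combinations of elements of $\mathcal{L}$ with coefficients in $\{-1,0,1\}$.

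Chang's theorem \cite{cha} bounds the dimension of a set of large Fourier coefficients. In \cite{san}, Sanders bounds the dimension of sets in physical space by finding a function of small algebra norm which is large on the set, and then applying Chang's theorem on the dual group. (He attributes the use of such an auxiliary function to \cite{lopros}.) When the function is $1_A$ itself, the outcome is as follows.
\begin{theorem}\label{thm.old}
Suppose that $A$ is a finite subset of an abelian group $G$ with $|A| \geq 2$ and $\|1_A\|_{A(G)} \leq M$. Then $\dim A=O(M^2\log |A|)$.
\end{theorem}
In the integers this predates Chang's work. Pichorides \cite{pic} extracted it from an argument of Zygmund \cite[Chapter XII, (7.6)]{zyg}, and Bedert \cite{bed} found it again in his work on sum-free sets.

The proof does not use the fact that $1_A$ vanishes off $A$. It shows for any $f$ of algebra norm at most $M$ that the set where $|f| \geq 1$ has dimension $O(M^2\log (2+\|f\|_{\ell^2(G)}))$, and in this generality it is sharp. To see this take $f(x)=M^{1-|x|}$ on $\F_2^n$, where $|x|$ is the Hamming weight and $n$ is large.

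For sets one expects more. Konyagin \cite{kon} and McGehee, Pigno and Smith \cite{mps} showed that a set of $N$ integers has algebra norm $\Omega(\log N)$. For sets within a constant factor of this minimum, Theorem \ref{thm.old} gives dimension $O(\log^3N)$. Bloom and Green record this bound in \cite{blogre} and propose the following improvement.
\begin{conjecture}[{\cite[Conjecture 6.2, first assertion]{blogre}}]\label{con.bg}
Suppose that $A$ is a set of $N$ integers with $\|1_A\|_{A(\Z)} \leq K\log N$, and that $N$ is large in terms of $K$. Then $\dim A=O_K(\log^2N)$.
\end{conjecture}

We shall find the correct form of Theorem \ref{thm.old}. The only property of $1_A$ that we need is that it takes no small non-zero values.
\begin{theorem}\label{thm.main}
Suppose that $G$ is an abelian group and $f:G \rightarrow \C$ has finite non-empty support $A$, with $|f(x)| \geq 1$ for all $x \in A$ and $\|f\|_{A(G)} \leq M$. Then
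\begin{equation*}
\dim A=O(M^2+M\log |A|).
\end{equation*}
\end{theorem}
Neither term can be reduced. A dissociated set of size $\lfloor M^2\rfloor$ has algebra norm at most $M$ by Parseval's theorem. For the second term, let $A \subset \F_2^{mk}$ be the union of $m$ independent subspaces of dimension $k$, where $2^k \geq m$. Then $\|1_A\|_{A(G)} \leq 2m$ and $\log |A|=O(k)$, while $\dim A=mk$.

The theorem can also be read in the usual normalisation of Chang's theorem. If $g$ is a function on a compact abelian group and each of its non-zero Fourier coefficients has modulus at least $\delta\|g\|_1$, then its spectrum has dimension
\begin{equation*}
O(\delta^{-2}+\delta^{-1}\log (\|g\|_2^2\|g\|_1^{-2})).
\end{equation*}

The integers have no non-trivial finite subgroups, and there the second term can be absorbed into the first.
\begin{theorem}\label{thm.z}
Suppose that $A$ is a finite set of integers. Then
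\begin{equation*}
\dim A=O(\|1_A\|_{A(\Z)}^2).
\end{equation*}
In particular Conjecture \ref{con.bg} holds, with the bound $O(K^2\log^2N)$.
\end{theorem}
The dependence on both $K$ and $N$ is optimal for $1 \leq K \leq \sqrt{N}/\log N$. As in \cite{blogre}, one takes the union of an interval with a dissociated set of size $\lfloor (K\log N)^2/4\rfloor$.

The idea of the proof is to apply Chang's theorem on the dual group, as in \cite{san}, but to all signed sums of the dissociated elements at once. This bounds a weighted sum of $|f|^2$. Since $|f| \leq |f|^2$ it also bounds the same sum of $|f|$, and this controls the growth in the complex plane of the correlation of $\wh{f}$ with a Riesz product. Bernstein's inequality then gives Theorem \ref{thm.main} up to logarithmic factors. To remove them, we use this weaker estimate to show that few pairs of the dissociated elements occur together in a short sum lying in $A$. We then apply Bernstein's inequality again, to the quadratic form defined by those pairs.

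We set up notation and Riesz products in \S\ref{sec.ft}, and give the required form of Chang's theorem in \S\ref{sec.chang}. The consequences of Bernstein's inequality are in \S\ref{sec.bern} and the result on short sums is in \S\ref{sec.short}. Theorems \ref{thm.main} and \ref{thm.z} are proved in \S\ref{sec.main} and \S\ref{sec.z} respectively.

In a recent preprint, Alsalem \cite{als} proves the inverse Littlewood conjecture: for $A$ as in Conjecture \ref{con.bg}, the function $1_A$ is a signed sum of $O_K(1)$ indicators of progressions outside $o_K(N)$ points. That statement does not bound $\dim A$, since the exceptional points may account for almost all of the dimension, as they do in the example above. On the other hand \cite[Conjecture 6.2]{blogre} has a second assertion, that a positive proportion of $A$ has dimension $O_K(\log N)$. This is a consequence of the inverse Littlewood conjecture as formulated in \cite{blogre}, and we do not consider it here.

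\section{The Fourier transform and Riesz products}\label{sec.ft}

We give the dual group $\wh{G}$ its Haar probability measure, and for finitely supported $f:G \rightarrow \C$ we put
\begin{equation*}
\wh{f}(\gamma):=\sum_{x \in G}{f(x)\overline{\gamma(x)}} \textrm{ and } \|f\|_{A(G)}:=\int{|\wh{f}(\gamma)|d\gamma}.
\end{equation*}
By inversion $|f(x)| \leq \|f\|_{A(G)}$ for all $x \in G$.

From here until the end of the proof of Proposition \ref{prop.main}, $M$ and $L$ are real numbers with
\begin{equation*}
1 \leq M \leq L \textrm{ and } L \geq L_0,
\end{equation*}
where $L_0$ is a sufficiently large absolute constant. All implied constants are absolute. We call a finitely supported function $f$ \emph{$(M,L)$-bounded} if
\begin{equation*}
\|f\|_{A(G)} \leq M \textrm{ and } \|\wh{f}\|_{L^\infty(\wh{G})} \leq e^L.
\end{equation*}

Much of the argument takes place on the cube $\{-1,1\}^n$, where $\E$ denotes the uniform average. Write $[n]:=\{1,\dots,n\}$ and $\epsilon_S:=\prod_{j \in S}{\epsilon_j}$. A function $H:\{-1,1\}^n \rightarrow \C$ has an expansion $H(\epsilon)=\sum_{S \subset [n]}{H_S\epsilon_S}$. We abbreviate $H_{\{j\}}$ to $H_j$, and define the \emph{majorant} of $H$ by
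\begin{equation*}
H^*(z):=\sum_{S \subset [n]}{|H_S|z^{|S|}} \textrm{ for } z \geq 0.
\end{equation*}

We pass from $G$ to the cube using Riesz products, in the manner familiar from the theory of Sidon sets \cite{lopros}. Let $\T$ be the unit circle in $\C$. Given $\sigma \in \{-1,0,1\}^n$, $d \in G^n$ and $\omega \in \T^n$, write $|\sigma|$ for the size of the support of $\sigma$, and put $\sigma\cdot d:=\sum_j{\sigma_jd_j}$ and $\omega^\sigma:=\prod_j{\omega_j^{\sigma_j}}$. The \emph{lift} of $f$ along $d$ is the function
\begin{equation*}
F:\T^n \rightarrow \C; \omega \mapsto \sum_{\sigma \in \{-1,0,1\}^n}{2^{-|\sigma|}f(\sigma\cdot d)\omega^\sigma}.
\end{equation*}
The \emph{slice} of $F$ at $\omega$ is the function $H(\epsilon):=F(\epsilon_1\omega_1,\dots,\epsilon_n\omega_n)$ on the cube. Its coefficients are
\begin{equation}\label{eqn.coeff}
H_S=2^{-|S|}\sum_{\sigma:\, \supp \sigma=S}{f(\sigma\cdot d)\omega^\sigma}.
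\end{equation}

\begin{lemma}\label{lem.lift}
Suppose that $f$ is $(M,L)$-bounded, $d_1,\dots,d_n$ are dissociated, and $F$ is the lift of $f$ along $d$. Then
\begin{enumerate}
\item $|F(\omega)| \leq e^L$ for all $\omega \in \T^n$;
\item every slice $H$ has $\E|H| \leq M$, and $\int{|F(\omega)|d\omega} \leq M$;
\item some slice $H$ has $|\sum_j{H_j}| \geq \frac{1}{4}\sum_j{|f(d_j)|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding the product and using inversion, we have
\begin{equation*}
F(\omega)=\int{\wh{f}(\gamma)\prod_{j=1}^n{\big(1+\operatorname{Re}(\omega_j\gamma(d_j))\big)}d\gamma}.
\end{equation*}
The product is non-negative, and it has integral $1$ in $\gamma$ by dissociativity. This gives (1). If each $\omega_j$ is replaced by $\epsilon_j\omega_j$ then the product has mean $1$ in $\epsilon$ for each $\gamma$. This gives the first part of (2), and the second follows on averaging over $\omega$.

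For (3), note that $H_j=(f(d_j)\omega_j+f(-d_j)\overline{\omega_j})/2$, so we can choose $\omega_j$ with $|H_j| \geq |f(d_j)|/2$. Replacing $\omega_j$ by $-\omega_j$ changes the sign of $H_j$. We can therefore make all the real parts, or all the imaginary parts, non-negative, and one of these two choices has $|\sum_j{H_j}| \geq \frac{1}{2}\sum_j{|H_j|}$.
\end{proof}

\section{A version of Chang's theorem for signed sums}\label{sec.chang}

We need Bonami's hypercontractive inequality \cite{bon}. It states that for $H:\{-1,1\}^n \rightarrow \C$ and $0 \leq z \leq 1$ we have
\begin{equation}\label{eqn.bonami}
\sum_{S \subset [n]}{|H_S|^2z^{|S|}} \leq \left(\E|H|^{1+z}\right)^{2/(1+z)}.
\end{equation}
The next proposition comes from using this in the standard way, which goes back to Kahn, Kalai and Linial \cite{kkl}. Taking $z=1/L$ and keeping only the terms with $|\sigma|=1$ gives $\sum_j{|f(d_j)|^2}=O(M^2L)$, which is the estimate behind Theorem \ref{thm.old}.

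\begin{proposition}[Chang's theorem for signed sums]\label{prop.chang}
Suppose that $f$ is $(M,L)$-bounded and $d_1,\dots,d_n$ are dissociated. Then
\begin{equation*}
\sum_{\sigma \in \{-1,0,1\}^n}{|f(\sigma\cdot d)|^2z^{|\sigma|}} \leq M^2e^{8zL} \textrm{ whenever } 0 \leq z \leq 1/4.
\end{equation*}
\end{proposition}
\begin{proof}
Let $H$ be the slice at $\omega$ of the lift of $f$. By Lemma \ref{lem.lift} we have $\E|H|^{1+4z} \leq Me^{4zL}$. The right hand side is at least $1$, so (\ref{eqn.bonami}) gives
\begin{equation*}
\sum_S{|H_S|^2(4z)^{|S|}} \leq M^2e^{8zL}.
\end{equation*}
By (\ref{eqn.coeff}), the mean of $4^{|S|}|H_S|^2$ over $\omega \in \T^n$ is the sum of $|f(\sigma\cdot d)|^2$ over those $\sigma$ with support $S$. Averaging over $\omega$ completes the proof.
\end{proof}

If $f$ has no small non-zero values then we can remove the square. It will be important to allow the threshold to decay with the length of the sum. For $\kappa \in (0,1]$, we say that $f$ has a \emph{$\kappa$-gap along $d$} if for every non-zero $\sigma \in \{-1,0,1\}^n$ we have
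\begin{equation*}
f(\sigma\cdot d)=0 \textrm{ or } |f(\sigma\cdot d)| \geq \kappa^{|\sigma|}.
\end{equation*}

\begin{corollary}\label{cor.maj}
Suppose that $f$ is $(M,L)$-bounded, $d_1,\dots,d_n$ are dissociated, and $f$ has a $\kappa$-gap along $d$. Then every slice $H$ of the lift of $f$ along $d$ satisfies
\begin{equation*}
H^*(z) \leq 2M^2e^{4zL/\kappa} \textrm{ whenever } 0 \leq z \leq \kappa/2.
\end{equation*}
\end{corollary}
\begin{proof}
By (\ref{eqn.coeff}) and the gap hypothesis,
\begin{equation*}
H^*(z) \leq \sum_\sigma{|f(\sigma\cdot d)|(z/2)^{|\sigma|}} \leq |f(0)|+\sum_{\sigma \neq 0}{|f(\sigma\cdot d)|^2(z/2\kappa)^{|\sigma|}}.
\end{equation*}
The first term is at most $M$, and Proposition \ref{prop.chang} bounds the second.
\end{proof}

\section{Some consequences of Bernstein's inequality}\label{sec.bern}

Bernstein's inequality (see \cite{zyg}) says that a trigonometric polynomial $P$ of degree at most $k$ has $\|P'\|_\infty \leq k\|P\|_\infty$. We use it through the following routine consequence.

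\begin{lemma}\label{lem.bern}
Suppose that $g$ is an entire function, $B,\rho>0$ and $T \geq 1$. If $|g| \leq B$ on the real interval $[-\rho,\rho]$ and $|g| \leq Be^T$ on the disc $|\zeta| \leq \rho$, then
\begin{equation*}
|g'(0)|=O(BT/\rho).
\end{equation*}
\end{lemma}
\begin{proof}
Let $q$ be the Taylor polynomial of $g$ at $0$ of degree $k:=\lceil T/\log 2\rceil$. Cauchy's estimates give $|g-q| \leq Be^T2^{-k} \leq B$ on the disc of radius $\rho/2$. Hence $\theta \mapsto q(\frac{\rho}{2}\sin\theta)$ is a trigonometric polynomial of degree at most $k$ which is bounded by $2B$. Its derivative at $0$ is $\frac{\rho}{2}g'(0)$, and so $|g'(0)| \leq 4Bk/\rho$.
\end{proof}

Our first application is to linear coefficients. The test functions are Riesz products with imaginary coefficients, as used by Salem and Zygmund \cite{salzyg}.

\begin{lemma}[Linear coefficients]\label{lem.lin}
Suppose that $n \leq L^2$, $0<\rho \leq 1/L$, and $H:\{-1,1\}^n \rightarrow \C$ has $\E|H| \leq 2M$ and $H^*(\rho) \leq L^3$. Then
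\begin{equation*}
\sum_{j=1}^n{|H_j|}=O(M\rho^{-1}\log L).
\end{equation*}
\end{lemma}
\begin{proof}
Given $a \in \{-1,1\}^n$, put
\begin{equation*}
g(\zeta):=\E\, H(\epsilon)\prod_{j=1}^n{(1+i\zeta a_j\epsilon_j)}=\sum_S{H_Sa_S(i\zeta)^{|S|}}.
\end{equation*}
The first expression shows that $|g| \leq 2M(1+\rho^2)^{n/2} \leq 4M$ on $[-\rho,\rho]$. The second shows that $|g| \leq L^3$ on the disc of radius $\rho$. By Lemma \ref{lem.bern} we have $|\sum_j{a_jH_j}|=O(M\rho^{-1}\log L)$. It remains to take the $a_j$ to be the signs of the real parts of the $H_j$, and then of the imaginary parts.
\end{proof}

This already gives a weak form of our main result.

\begin{proposition}\label{prop.weak}
Suppose that $f$ is $(M,L)$-bounded, $d_1,\dots,d_n \in \supp f$ are dissociated, $n \leq L^2$, and $f$ has a $\kappa$-gap along $d$. Then
\begin{equation*}
n=O(\kappa^{-2}ML\log L).
\end{equation*}
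\end{proposition}
\begin{proof}
We have $|f(d_j)| \geq \kappa$ for all $j$, so Lemma \ref{lem.lift} provides a slice $H$ with $\E|H| \leq M$ and $\sum_j{|H_j|} \geq \kappa n/4$. By Corollary \ref{cor.maj} we have $H^*(\kappa/L) \leq 2e^4M^2 \leq L^3$. Now apply Lemma \ref{lem.lin} with $\rho=\kappa/L$.
\end{proof}

To avoid the factor $\log L$ we would like to enlarge the disc in Lemma \ref{lem.bern} by the same factor. When $n$ is close to $L^2$, the variance of $\sum_j{\epsilon_j}$ is too large to permit this. For the quadratic form of a sparse graph, however, there is room to spare. We identify a graph with its set of edges. The proof below uses the high-temperature expansion of the Ising model, estimated by counting paths as in \cite{fis}.

\begin{lemma}[Quadratic coefficients]\label{lem.quad}
Suppose that $n \leq L^2$ and $H:\{-1,1\}^n \rightarrow \C$ has
\begin{equation*}
\E|H| \leq 2M \textrm{ and } H^*(z) \leq L^3e^{5zL} \textrm{ whenever } 0 \leq z \leq 1/4.
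\end{equation*}
Then for every graph $\mathcal{G}$ on $[n]$ with maximum degree at most $L^{7/4}$ we have
\begin{equation*}
\Big|\sum_{\{j,k\} \in \mathcal{G}}{H_{\{j,k\}}}\Big|=O(ML^2).
\end{equation*}
\end{lemma}
\begin{proof}
Put $\Delta:=L^{7/4}$ and $s:=L^{-2}\log L$. Since $L$ is large we have
\begin{equation}\label{eqn.small}
s\Delta \leq 1/128 \textrm{ and } n\Delta s^2 \leq 1/2.
\end{equation}
Let $Q(\epsilon):=\sum_{\{j,k\} \in \mathcal{G}}{\epsilon_j\epsilon_k}$ and $g(\zeta):=\E\, He^{i\zeta Q}$. The quantity to be estimated is $|g'(0)|$, and $|g| \leq 2M$ on the real line. By Lemma \ref{lem.bern}, with $\rho=s$ and $T=O(\log L)$, it is enough to show that
\begin{equation}\label{eqn.goal}
|g(\zeta)| \leq L^{O(1)} \textrm{ whenever } |\zeta| \leq s.
\end{equation}

For such $\zeta$ we have $|\cos\zeta| \leq \cosh s$ and $|\sin\zeta| \leq s\cosh s$. Moreover $(\cosh s)^{|\mathcal{G}|} \leq \exp(n\Delta s^2) \leq 2$. Write $\partial E$ for the set of vertices having odd degree in $E \subset \mathcal{G}$. Expanding
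\begin{equation*}
e^{i\zeta Q(\epsilon)}=\prod_{\{j,k\} \in \mathcal{G}}{(\cos\zeta+i\epsilon_j\epsilon_k\sin\zeta)},
\end{equation*}
we see that
\begin{equation}\label{eqn.exp}
|(e^{i\zeta Q})_S| \leq 2\sum_{E \subset \mathcal{G}:\, \partial E=S}{s^{|E|}}.
\end{equation}

The sum is empty unless $l:=|S|$ is even. In that case each $E$ in the sum is an edge-disjoint union of some cycles and of $l/2$ paths whose end-points pair off the elements of $S$. There are at most $n\Delta^{t-1}$ cycles of length $t$ in $\mathcal{G}$, so by (\ref{eqn.small}) the total weight of all collections of cycles is at most
\begin{equation*}
\exp\Big(\sum_{t \geq 3}{n\Delta^{t-1}s^t}\Big) \leq \exp(2n\Delta^2s^3) \leq 2.
\end{equation*}
For distinct vertices $a$ and $b$, let $w(a,b)$ be the sum of $s^{|P|}$ over all paths $P \subset \mathcal{G}$ from $a$ to $b$. Then
\begin{equation*}
w(a,b) \leq \sum_{t \geq 1}{\Delta^{t-1}s^t} \leq 2s \textrm{ and } \sum_{b \neq a}{w(a,b)} \leq \sum_{t \geq 1}{(s\Delta)^t} \leq 2s\Delta.
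\end{equation*}
It follows that $\sum_{b \in S\setminus\{a\}}{w(a,b)} \leq 2s\min\{l,\Delta\}$ for each $a \in S$. We sum over the pairings of $S$ by repeatedly choosing a partner for the least unpaired element. Then (\ref{eqn.exp}) gives
\begin{equation*}
|(e^{i\zeta Q})_S| \leq 4(2s\min\{l,\Delta\})^{l/2}=4\cdot 2^{-l}z_l^l, \textrm{ where } z_l:=\sqrt{8s\min\{l,\Delta\}}.
\end{equation*}

By (\ref{eqn.small}) we have $z_l \leq 1/4$. We also have
\begin{equation*}
5z_lL \leq \sqrt{200\,l\log L} \leq l/2+100\log L.
\end{equation*}
The hypothesis on $H^*$ now gives
\begin{equation*}
|g(\zeta)| \leq \sum_S{|H_S||(e^{i\zeta Q})_S|} \leq 4\sum_{l \geq 0}{2^{-l}H^*(z_l)} \leq 4L^{103}\sum_{l \geq 0}{(\sqrt{e}/2)^l}.
\end{equation*}
The series converges, and (\ref{eqn.goal}) follows.
\end{proof}

\section{Structure in short sums}\label{sec.short}

We now produce the graph to which Lemma \ref{lem.quad} will be applied. Put
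\begin{equation*}
r:=\lfloor (\log_2L)/20\rfloor,
\end{equation*}
so that $r \geq 2$ and $4^r \leq L^{1/10}$. Given $f$ and $d_1,\dots,d_n$, the \emph{graph of short sums} has vertex set $[n]$, and distinct $j$ and $k$ are adjacent if there is some $\sigma \in \{-1,0,1\}^n$ with
\begin{equation}\label{eqn.witness}
\sigma_j\sigma_k \neq 0, \quad |\sigma| \leq r \quad \textrm{and} \quad f(\sigma\cdot d) \neq 0.
\end{equation}

\begin{proposition}\label{prop.sparse}
Suppose that $f$ is $(M,L)$-bounded with $|f| \geq 1$ on its support, and that $d_1,\dots,d_n$ are dissociated with $ML \leq n \leq L^2$. Then the graph of short sums has $O(nL^{8/5}\log^3L)$ edges.
\end{proposition}
\begin{proof}
We divide the signed sums according to their last term. We shall show that a typical part has algebra norm $O(\sqrt{M})$, and then apply Proposition \ref{prop.weak} to each part.

For $j \in [n]$ and $u \in \{-1,1\}$, define $f_{j,u}:\Z^{j-1} \rightarrow \C$ to vanish off $\{-1,0,1\}^{j-1}$, and on that set put
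\begin{equation*}
f_{j,u}(\sigma):=2^{-|\sigma|-1}f(\sigma_1d_1+\dots+\sigma_{j-1}d_{j-1}+ud_j).
\end{equation*}
If $F$ is the lift of $f$ along $d$ then
\begin{equation*}
h_{j,u}(\omega_1,\dots,\omega_{j-1}):=\sum_\sigma{f_{j,u}(\sigma)\omega^\sigma}=\int{F(\omega)\omega_j^{-u}d\omega_j\cdots d\omega_n}.
\end{equation*}
Apart from conjugation of the variables, $h_{j,u}$ is the Fourier transform of $f_{j,u}$. Put $m_{j,u}:=\max\{1,\|h_{j,u}\|_1\}$. By Lemma \ref{lem.lift} we have $m_{j,u} \leq M$, and $f_{j,u}$ is $(m_{j,u},L)$-bounded.

Fix $u$. Choose measurable functions $\phi_j(\omega_1,\dots,\omega_{j-1})$ of modulus $1$ with $\phi_jh_{j,u}=|h_{j,u}|$, and let $Y:=\sum_j{\omega_j^{-u}\phi_j}$. The real and imaginary parts of $Y$ are sums of $n$ martingale differences bounded by $1$. By Azuma's inequality \cite{azu}, each of them exceeds $x>0$ in modulus with probability at most $2\exp(-x^2/2n)$. Thus $|Y| \leq 4\sqrt{nL}$ outside a set of measure at most $4e^{-4L}$, and
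\begin{equation*}
\sum_{j=1}^n{\|h_{j,u}\|_1}=\int{F(\omega)Y(\omega)d\omega} \leq 4M\sqrt{nL}+4ne^{-3L}.
\end{equation*}
Since $ML \leq n$, we conclude that
\begin{equation}\label{eqn.fibres}
\sum_{j,u}{m_{j,u}}=O(n\sqrt{M}).
\end{equation}

Next, let $V_{j,u} \subset [j-1]$ be the union of the supports of those $\sigma \in \supp f_{j,u}$ having $|\sigma| \leq r-1$. Greedily choose such vectors $\sigma^{(1)},\dots,\sigma^{(v)}$, the support of each containing an index outside the supports of its predecessors, until $V_{j,u}$ is covered. Then $|V_{j,u}| \leq rv$ and $v \leq n \leq L^2$. The chosen vectors are linearly independent, and so they are dissociated in $\Z^{j-1}$.

If $\tau \in \{-1,0,1\}^v$ is non-zero then $\sum_t{\tau_t\sigma^{(t)}}$ has at most $(r-1)|\tau|$ non-zero coordinates. The value of $f_{j,u}$ at this point is therefore either zero or of modulus at least $2^{-(r-1)|\tau|-1} \geq 2^{-r|\tau|}$. In other words, $f_{j,u}$ has a $2^{-r}$-gap along the chosen vectors. Proposition \ref{prop.weak}, applied in $\Z^{j-1}$, gives $v=O(4^rm_{j,u}L\log L)$. With (\ref{eqn.fibres}) this yields
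\begin{equation}\label{eqn.v}
\sum_{j,u}{|V_{j,u}|}=O(r4^rn\sqrt{M}L\log L).
\end{equation}

Finally, for each edge $\{j,k\}$ of the graph fix some $\sigma$ satisfying (\ref{eqn.witness}). Call the edge \emph{terminal} if it contains the largest element of $\supp\sigma$. If that element is $j$ then $k \in V_{j,\sigma_j}$, so (\ref{eqn.v}) bounds the number of terminal edges. This is true for every ordering of $d_1,\dots,d_n$, and in a uniformly random ordering each edge is terminal with probability at least $2/r$. Hence the total number of edges is
\begin{equation*}
O(r^24^rn\sqrt{M}L\log L)=O(nL^{8/5}\log^3L). \qedhere
\end{equation*}
\end{proof}

\section{The proof of Theorem \ref{thm.main}}\label{sec.main}

We can now remove the logarithm from the case $\kappa=1$ of Proposition \ref{prop.weak}, for functions of the kind appearing in Theorem \ref{thm.main}.

\begin{proposition}\label{prop.main}
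Suppose that $f$ is $(M,L)$-bounded with $|f| \geq 1$ on its support, and that $d_1,\dots,d_n \in \supp f$ are dissociated with $n \leq L^2$. Then $n=O(ML)$.
\end{proposition}
\begin{proof}
We may assume that $n \geq ML$. By Proposition \ref{prop.sparse}, and since $L$ is large, at least half the vertices of the graph of short sums have degree at most $L^{7/4}$. Discard the other $d_j$ and relabel. It is then enough to prove that $n=O(ML)$ under the additional assumption that the graph of short sums $\mathcal{G}$ has maximum degree at most $L^{7/4}$.

By Lemma \ref{lem.lift} and Corollary \ref{cor.maj}, the lift of $f$ along $d$ has a slice $H$ with
\begin{equation}\label{eqn.h}
\E|H| \leq M, \quad \Big|\sum_j{H_j}\Big| \geq \frac{n}{4} \quad \textrm{and} \quad H^*(z) \leq 2M^2e^{4zL} \textrm{ for } 0 \leq z \leq \frac{1}{2}.
\end{equation}
Put $\eta:=2^{-21}$, and for real $y$ with $|y| \leq \eta/L$ define
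\begin{equation*}
J(\epsilon):=H(\epsilon)\prod_{j=1}^n{(1+iy\epsilon_j)} \textrm{ and } p(y):=\E J=\sum_S{H_S(iy)^{|S|}}.
\end{equation*}
Since $n \leq L^2$ we have
\begin{equation}\label{eqn.p}
|p(y)| \leq \E|J| \leq (1+y^2)^{n/2}M \leq 2M.
\end{equation}
We shall show that $p''(y)=O(ML^2)$ in the same range. Differentiating twice gives
\begin{equation*}
p''(y)=-2\sum_{j<k}{P_{j,k}}, \textrm{ where } P_{j,k}:=\sum_{S \supset \{j,k\}}{H_S(iy)^{|S|-2}}.
\end{equation*}

First consider the pairs which are not edges of $\mathcal{G}$. By (\ref{eqn.coeff}), if $S$ contains such a pair and $H_S \neq 0$ then $|S|>r$. For integers $l>r$ we have $l^2\eta^{l-2}=O(2^{-20l})=O(1/L)$, and so
\begin{equation}\label{eqn.long}
\begin{split}
\sum_{\{j,k\} \notin \mathcal{G}}{|P_{j,k}|} & \leq \sum_{|S|>r}{|S|^2|H_S|(\eta/L)^{|S|-2}}\\
& = O(L\,H^*(1/L))=O(M^2L)=O(ML^2).
\end{split}
\end{equation}

For the edges we use the identity $(1+iy\epsilon_j)(\epsilon_j-iy)=(1+y^2)\epsilon_j$. It shows that
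\begin{equation*}
P_{j,k}=\E\, H(\epsilon)\epsilon_j\epsilon_k\prod_{t \neq j,k}{(1+iy\epsilon_t)}=\frac{\E\, J(\epsilon)(\epsilon_j-iy)(\epsilon_k-iy)}{(1+y^2)^2}.
\end{equation*}
Expanding and summing over the edges gives
\begin{equation}\label{eqn.edges}
\Big|\sum_{\{j,k\} \in \mathcal{G}}{P_{j,k}}\Big| \leq \Big|\sum_{\{j,k\} \in \mathcal{G}}{J_{\{j,k\}}}\Big|+|y|L^{7/4}\sum_j{|J_j|}+y^2|\mathcal{G}||J_\emptyset|.
\end{equation}
To apply the lemmas of \S\ref{sec.bern} we need a bound for the majorant of $J$. We have $J_S=\sum_U{H_U(iy)^{|S \triangle U|}}$, so for $0 \leq z \leq 1/4$ it follows from (\ref{eqn.h}) that
\begin{align*}
J^*(z) & \leq \sum_U{|H_U|(z+|y|)^{|U|}(1+z|y|)^{n-|U|}}\\
& \leq H^*(z+1/L)e^{zL} \leq 2e^4M^2e^{5zL}.
\end{align*}
As $L$ is large, this is at most $L^3e^{5zL}$, and also $J^*(1/L) \leq 2e^9M^2 \leq L^3$. In view of (\ref{eqn.p}), Lemma \ref{lem.quad} shows that the first term on the right of (\ref{eqn.edges}) is $O(ML^2)$. Lemma \ref{lem.lin} with $\rho=1/L$ shows that the second is $O(ML^{7/4}\log L)$. The third is $O(ML^{7/4})$, because $|\mathcal{G}| \leq L^{15/4}$ and $|J_\emptyset| \leq 2M$. Together with (\ref{eqn.long}), these bounds give $p''(y)=O(ML^2)$.

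Now $|p'(0)| \geq n/4$ by (\ref{eqn.h}), so Taylor's theorem and (\ref{eqn.p}) tell us that
\begin{equation*}
\frac{\eta}{L}\cdot\frac{n}{4} \leq |p(\eta/L)-p(0)|+\frac{\eta^2}{2L^2}\sup_{|y| \leq \eta/L}{|p''(y)|}=O(M).
\end{equation*}
Thus $n=O(ML)$.
\end{proof}

All that is left is to choose $L$ so that the restriction $n \leq L^2$ is harmless.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $A$ is non-empty we have $M \geq 1$. Let $C_1 \geq 1$ be an absolute constant such that the conclusion of Proposition \ref{prop.main} holds in the form $n \leq C_1ML$. Put
\begin{equation*}
C_0:=\max\{L_0,3C_1\} \textrm{ and } L:=C_0M+\log |A|.
\end{equation*}
Then $L \geq \max\{M,L_0\}$ and $\|\wh{f}\|_{L^\infty(\wh{G})} \leq M|A| \leq e^L$, so $f$ is $(M,L)$-bounded. Moreover
\begin{equation*}
\lfloor L^2\rfloor \geq L^2/2 \geq C_0ML/2>C_1ML,
\end{equation*}
so by Proposition \ref{prop.main} the set $A$ has no dissociated subset of size $\lfloor L^2\rfloor$. Subsets of dissociated sets are dissociated, and therefore $\dim A \leq L^2$. A second application of the proposition, to a largest dissociated subset of $A$, gives
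\begin{equation*}
\dim A \leq C_1ML=O(M^2+M\log |A|). \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm.z}}\label{sec.z}

The only further ingredient is the solution of Littlewood's conjecture.

\begin{theorem}[{\cite{kon,mps}}]\label{thm.mps}
Suppose that $A$ is a finite non-empty set of integers. Then $\|1_A\|_{A(\Z)}=\Omega(\log |A|)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.z}]
We may assume that $A$ is non-empty. Put $M:=\|1_A\|_{A(\Z)}$. Theorem \ref{thm.mps} gives $\log |A|=O(M)$, so Theorem \ref{thm.main} applied to $1_A$ gives $\dim A=O(M^2)$. When $M \leq K\log N$ this is $O(K^2\log^2N)$.
\end{proof}

\begin{thebibliography}{KKL88}

\bibitem[Als26]{als}
A.~E. Alsalem.
\newblock A proof of the inverse and strong Littlewood conjectures.
\newblock arXiv:2612.03970, 2026.

\bibitem[Azu67]{azu}
K.~Azuma.
\newblock Weighted sums of certain dependent random variables.
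\newblock {\em T\^ohoku Math. J. (2)}, 19:357--367, 1967.

\bibitem[Bed25]{bed}
B.~Bedert.
\newblock Large sum-free subsets of sets of integers via $L^1$-estimates for trigonometric series.
\newblock arXiv:2502.08624, 2025.

\bibitem[BG26]{blogre}
T.~F. Bloom and B.~J. Green.
\newblock Remarks on the inverse Littlewood conjecture.
\newblock arXiv:2602.16482, 2026.

\bibitem[Bon70]{bon}
A.~Bonami.
\newblock \'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 20(2):335--402, 1970.

\bibitem[Cha02]{cha}
M.-C. Chang.
\newblock A polynomial bound in Freiman's theorem.
\newblock {\em Duke Math. J.}, 113(3):399--419, 2002.

\bibitem[Fis67]{fis}
M.~E. Fisher.
\newblock Critical temperatures of anisotropic Ising lattices. II. General upper bounds.
\newblock {\em Phys. Rev.}, 162:480--485, 1967.

\bibitem[KKL88]{kkl}
J.~Kahn, G.~Kalai, and N.~Linial.
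\newblock The influence of variables on Boolean functions.
\newblock In {\em 29th Annual Symposium on Foundations of Computer Science}, pages 68--80, 1988.

\bibitem[Kon81]{kon}
S.~V. Konyagin.
\newblock On the Littlewood problem.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 45(2):243--265, 1981.

\bibitem[LR75]{lopros}
J.~M. L\'opez and K.~A. Ross.
\newblock {\em Sidon sets}.
\newblock Marcel Dekker, New York, 1975.

\bibitem[MPS81]{mps}
O.~C. McGehee, L.~Pigno, and B.~Smith.
\newblock Hardy's inequality and the $L^1$ norm of exponential sums.
\newblock {\em Ann. of Math. (2)}, 113(3):613--618, 1981.

\bibitem[Pic80]{pic}
S.~K. Pichorides.
\newblock On the $L^1$ norm of exponential sums.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 30(2):79--89, 1980.

\bibitem[San13]{san}
T.~Sanders.
\newblock Structure in sets with logarithmic doubling.
\newblock {\em Canad. Math. Bull.}, 56(2):412--423, 2013.

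\bibitem[SZ47]{salzyg}
R.~Salem and A.~Zygmund.
\newblock On lacunary trigonometric series.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 33:333--338, 1947.

\bibitem[Zyg02]{zyg}
A.~Zygmund.
\newblock {\em Trigonometric series. Vol. I, II}.
\newblock Cambridge University Press, Cambridge, third edition, 2002.

\end{thebibliography}

\end{document}
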